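\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
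\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numero}[theorem]{}

\begin{document}
\title[Silting-discreteness and iterated tilting]{Silting-discreteness of preprojective and symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which preprojective algebras of Dynkin type are silting-discrete. All of them have finitely many three-term silting complexes. Those of type $A_n$ with $n\geq 4$, $D_n$ with $n\geq 5$ odd, and $E_6$ have infinitely many four-term silting complexes; the other types are known to be silting-discrete. We also construct a $\tau$-tilting finite symmetric algebra which is derived equivalent to a $\tau$-tilting infinite one. Both results are obtained by decomposing the $t$-structures with finite gap into Happel--Reiten--Smal\o\ tilts and counting the bricks in the intermediate hearts.
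\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Aih}, Aihara called a finite dimensional algebra \emph{silting-discrete} if, for each $n$, it has only finitely many basic silting complexes concentrated in degrees $-n,\dots,0$. The derived category of such an algebra is very well understood: its silting complexes are connected by mutations \cite{Aih}, all its bounded $t$-structures come from silting complexes, and its space of stability conditions is contractible \cite{AMY,PSZ}. The condition for $n=1$ alone is the \emph{$\tau$-tilting finiteness} of Demonet, Iyama and Jasso \cite{DIJ}. It is a property of the module category, and it is much easier to check. For two important classes of self-injective algebras it has been an open problem whether the condition for $n=1$ implies all the others.

The first class consists of the preprojective algebras of Dynkin type. They are $\tau$-tilting finite by a theorem of Mizuno \cite{Miz}. Aihara and Mizuno \cite{AM} described their \emph{tilting} complexes by means of braid groups, and proved that there are finitely many of these in any bounded range of degrees. This gives silting-discreteness when the Nakayama permutation is trivial, that is, in types $A_1$, $D_{2n}$, $E_7$ and $E_8$ (see \cite{AD}). It does not decide the other types, since Adachi and Kase \cite{AK} found self-injective algebras which are discrete for tilting complexes but not for silting complexes. Type $A_2$ is silting-discrete because it is derived-discrete \cite{AH}, and type $A_3$ was shown to be silting-discrete in the very recent preprint \cite{A3}. To our knowledge, no other case had been decided.

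The second class consists of the $\tau$-tilting finite symmetric algebras. Here the problem is equivalent to asking whether derived equivalences between symmetric algebras preserve $\tau$-tilting finiteness. The answer is positive for representation-finite symmetric algebras \cite{Aih}, for Brauer graph algebras \cite{AAC}, for tame blocks of finite groups \cite{EJR}, for contraction algebras \cite{Aug} and for symmetric algebras of polynomial growth \cite{MW}.

We solve both problems, starting from an idea of Fiorot, Mattiello and Tonolo \cite{FMT}. These authors join two $t$-structures with $\cD^{\geq 0}\subseteq\cT^{\geq 0}\subseteq\cD^{\geq -n}$ by the chain of intersections $\cD^{\geq -i}\cap\cT^{\geq 0}$. When these intersections are co-aisles, each of them is a Happel--Reiten--Smal\o\ tilt of the previous one. Finiteness in degrees $-n,\dots,0$ then becomes a property of the hearts reached by $n-1$ tilts, and higher extension groups of modules appear as first extension groups in these hearts.

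Over any algebraically closed field we prove that
\begin{enumerate}
\item every preprojective algebra of Dynkin type has finitely many three-term silting complexes;
\item in types $A_n$ $(n\geq 4)$, $D_n$ $(n\geq 5$ odd$)$ and $E_6$ there are infinitely many four-term silting complexes, so that the silting-discrete types are exactly
\[A_1,\quad A_2,\quad A_3,\quad D_{2n}\ (n\geq 2),\quad E_7,\quad E_8;\]
\item there is a $\tau$-tilting finite symmetric algebra, of dimension $48$ and with three simple modules, which is derived equivalent to a $\tau$-tilting infinite algebra.
\end{enumerate}
The silting-discreteness of the types displayed in (2) is quoted from the works mentioned above. The other assertions do not depend on it.

There are six sections.

Section 1 fixes the notation and states the results on $t$-structures, silting complexes and preprojective algebras that we use.

In Section 2 we show that the chain of \cite{FMT} can be continued as long as its hearts are length categories. We deduce a criterion for finiteness in a given range of degrees (Theorem~\ref{thm:criterion}). It refines the criteria for silting-discreteness in \cite{AM,AMY,PSZ}, which treat all ranges at once.

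In Section 3 we prove (1), by comparing the hearts reached by one tilt with a $2$-Calabi--Yau category (Theorem~\ref{thm:gaptwo}).

In Section 4 we tilt twice at a simple module which is moved by the Nakayama permutation. The periodicity class in $\Ext^3$ becomes a first extension in the new heart, and it produces a projective line of bricks (Theorem~\ref{thm:gapthree}).

In Section 5 we construct the symmetric algebra of (3). It has two independent relations between two non-adjacent vertices. They have no effect on the bricks in its module category, but after one tilt they become two independent extensions (Theorem~\ref{thm:symmetric}).

Section 6 contains the answers to the two problems (Theorems~\ref{thm:classification} and \ref{thm:derived}) and a consequence for bounded $t$-structures.

\section{Preliminaries}

\textbf{I. Notations.}
We work over an algebraically closed field $k$. For a finite dimensional algebra $A$, we denote by $\modu A$ the category of finite dimensional right modules and by $\cD$ the natural $t$-structure on $\cC:=D^b(\modu A)$. Objects are always counted up to isomorphism.

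A \emph{brick} is an object whose endomorphism ring is $k$. An abelian category is \emph{brick-finite} if it has finitely many bricks. Two objects $X$ and $Y$ are \emph{orthogonal} if $\Hom(X,Y)=0=\Hom(Y,X)$.

\bigskip

\textbf{II. $t$-structures.}
We write $\cH_\cE$ for the heart of a $t$-structure $\cE=(\cE^{\leq 0},\cE^{\geq 0})$ on $\cC$, and $H^i_\cE$ for its cohomology functors. The heart is closed under extensions in $\cC$, and $\Ext^1_{\cH_\cE}(X,Y)=\Hom_\cC(X,Y[1])$ for $X,Y\in\cH_\cE$ \cite{BBD}.

\begin{proposition}[{\cite[Ch.~I, \S2]{HRS}, \cite{Pol}}]\label{prop:HRS}
Let $\cE$ be a bounded $t$-structure. The torsion pairs in $\cH_\cE$ correspond bijectively to the $t$-structures $\cT$ with $\cE^{\geq 0}\subseteq\cT^{\geq 0}\subseteq\cE^{\geq -1}$. The $t$-structure associated with $(\cX,\cY)$ has co-aisle
\[\{C\in\cE^{\geq -1}\mid H^{-1}_\cE(C)\in\cY\},\]
and its heart contains $\cX$ and $\cY[1]$.
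\end{proposition}

These $t$-structures are the \emph{tilts} of $\cE$. Notice that $\cE$ is one of its own tilts.

\begin{definition}
A $t$-structure is \emph{algebraic} if it is bounded and every object of its heart has finite length.
\end{definition}

In a length category, every additive subcategory closed under extensions and quotients is a torsion class. Dually, every additive subcategory closed under extensions and subobjects is a torsion-free class.

\bigskip

\textbf{III. Silting complexes.}
For $M,N\in K^b(\proj A)$ write $M\geq N$ if $\Hom(M,N[i])=0$ for all $i>0$. The complex $M$ is \emph{silting} if $M\geq M$ and $M$ generates $K^b(\proj A)$ as a thick subcategory. It is \emph{tilting} if moreover $\Hom(M,M[i])=0$ for $i<0$. Our silting complexes are always basic. We call $M$ an \emph{$(n+1)$-term} complex if it is isomorphic to a complex of projectives concentrated in degrees $-n,\dots,0$; for a silting complex this means $A\geq M\geq A[n]$.

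\begin{theorem}[{\cite{KY}}]\label{thm:KY}
The assignment
\[M\mapsto \cT_M,\qquad \cT_M^{\leq 0}=\{X\in\cC\mid \Hom(M,X[i])=0\text{ for all }i>0\},\]
is a bijection from the silting complexes to the algebraic $t$-structures on $\cC$. The heart of $\cT_M$ is equivalent to $\modu\End(M)$, and $M\geq N$ if and only if $\cT_M^{\leq 0}\supseteq\cT_N^{\leq 0}$.
\end{theorem}

\begin{theorem}\label{thm:tau}
Let $M$ be a silting complex and $B=\End(M)$.
\begin{enumerate}
\item \cite{AIR,IJY} The silting complexes $N$ with $M\geq N\geq M[1]$ correspond bijectively to the functorially finite torsion classes in $\modu B$.
\item \cite{DIJ} There are finitely many functorially finite torsion classes in $\modu B$ if and only if $\modu B$ is brick-finite. In this case all torsion classes are functorially finite.
\end{enumerate}
\end{theorem}

In particular, $A$ is $\tau$-tilting finite if and only if $\modu A$ is brick-finite.

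\bigskip

\textbf{IV. Preprojective algebras.}
Let $\Delta\neq A_1$ be a simply laced Dynkin diagram with Coxeter number $h$. We write $a\sim b$ if the vertices $a$ and $b$ are adjacent. Choose an orientation of $\Delta$ and add a reverse arrow $\alpha^*$ for each arrow $\alpha$. The \emph{preprojective algebra} $\Pi$ is the path algebra of this quiver modulo the relation $\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)$. A representation of any orientation of $\Delta$ is a $\Pi$-module on which the remaining arrows act as zero.

The algebra $\Pi$ is finite dimensional and self-injective, and $\modu\Pi$ is brick-finite \cite{Miz}. Its Nakayama permutation $\nu$ is the identity in types $D_{2n}$, $E_7$, $E_8$, and it is the non-trivial automorphism of $\Delta$ in the other types.

Grade $\Pi$ by path length, and let $\langle d\rangle$ raise degrees by $d$. Let $S_a$ be the simple module at $a$, placed in degree zero, and let $P_a$ be its projective cover. By \cite[\S4]{BBK} there is an exact sequence of graded modules
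\[0\to S_{\nu(a)}\langle h\rangle\to P_a\langle 2\rangle\to\bigoplus_{b\sim a}P_b\langle 1\rangle\to P_a\to S_a\to 0.\]
For graded modules we have $\Ext^m_\Pi(X,Y)=\bigoplus_d\Ext^m_{\mathrm{gr}}(X,Y\langle d\rangle)$, and we say that the $d$-th summand has \emph{weight} $d$. Weights add under the Yoneda product. Splicing the sequences above gives the minimal projective resolution of $S_a$, and hence the following result.

\begin{proposition}\label{prop:table}
For $0\leq m\leq 4$, the space $\Ext^m_\Pi(S_a,S_b)$ is one-dimensional, of the weight shown, if the condition in the table holds. Otherwise it is zero.
\[
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
\text{condition}& b=a& b\sim a& b=a& b=\nu(a)& b\sim\nu(a)\\
\text{weight}&0&1&2&h&h+1
\end{array}
\]
\end{proposition}

Let $\widetilde\Pi$ be the preprojective algebra of the extended Dynkin diagram. Then $\Pi$ is the quotient of $\widetilde\Pi$ by the ideal generated by the idempotent $e_0$ of the extending vertex.

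\begin{theorem}[{\cite{CBK}, \cite[Lemma~4.1]{Kel}}]\label{thm:CY}
If $X,Y\in D(\Mod\widetilde\Pi)$ have finite dimensional total cohomology, then $\Hom(X,Y)$ is finite dimensional and dual to $\Hom(Y,X[2])$.
\end{theorem}

\section{A finiteness theorem for $t$-structures with finite gap}

In this section $A$ is an arbitrary finite dimensional algebra.

\begin{definition}
For $n\geq 0$, let $\ft_n(A)$ be the set of $t$-structures $\cT$ on $\cC$ such that
\[\cD^{\geq 0}\subseteq\cT^{\geq 0}\subseteq\cD^{\geq -n},\]
and let $\fh_n(A)$ be the set of $t$-structures obtained from $\cD$ by $n$ successive tilts.
\end{definition}

In the terminology of \cite{FMT}, the elements of $\ft_n(A)$ are, up to shift, the $t$-structures whose \emph{gap} from $\cD$ is at most $n$. The elements of $\fh_n(A)$ are those given by an \emph{iterated HRS procedure of length $n$}. All of them are bounded, and
\[\fh_n(A)\subseteq\ft_n(A),\qquad \fh_n(A)\subseteq\fh_{n+1}(A).\]
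By Theorem~\ref{thm:KY}, the algebraic elements of $\ft_n(A)$ correspond to the $(n+1)$-term silting complexes.

\begin{lemma}\label{lem:onestep}
Let $\cE$ be an algebraic $t$-structure. If $\cH_\cE$ is brick-finite, then $\cE$ has finitely many tilts and all of them are algebraic. Otherwise $\cE$ has infinitely many algebraic tilts.
\end{lemma}
\begin{proof}
Write $\cE=\cT_M$, so that $\cH_\cE\simeq\modu\End(M)$. By Theorem~\ref{thm:KY}, the algebraic tilts of $\cE$ correspond to the silting complexes between $M$ and $M[1]$. By Theorem~\ref{thm:tau}(1), they are in bijection with the functorially finite torsion classes in $\cH_\cE$. The set of all tilts is in bijection with the set of all torsion classes. Now apply Theorem~\ref{thm:tau}(2). If $\cH_\cE$ is brick-finite, the two sets of tilts are finite of the same cardinality, hence equal. If it is not, the first set is infinite.
\end{proof}

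The next lemma is one step of the construction of the right basic $t$-structures in \cite[\S2]{FMT}. There the intersections are assumed to be co-aisles. For a length heart this assumption holds automatically.

\begin{lemma}\label{lem:basic}
Let $\cE$ be an algebraic $t$-structure and let $\cT$ be a $t$-structure with $\cE^{\geq 0}\subseteq\cT^{\geq 0}$. Then $\cE^{\geq -1}\cap\cT^{\geq 0}$ is the co-aisle of a tilt of $\cE$.
\end{lemma}
\begin{proof}
The class $\cY:=\cH_\cE\cap\cT^{\geq 1}$ is closed under extensions. Let $Y'$ be a subobject of $Y\in\cY$, with quotient $Q$. Since $Q\in\cH_\cE\subseteq\cT^{\geq 0}$, the triangle $Q[-1]\to Y'\to Y\to Q$ shows that $Y'\in\cT^{\geq 1}$. Hence $\cY$ is a torsion-free class.

For $C\in\cE^{\geq -1}$ consider the truncation triangle
\[H^{-1}_\cE(C)[1]\to C\to C'\xrightarrow{+1},\qquad C'\in\cE^{\geq 0}\subseteq\cT^{\geq 0}.\]
Both $C'$ and $C'[-1]$ belong to $\cT^{\geq 0}$, which is closed under extensions. Thus $C\in\cT^{\geq 0}$ if and only if $H^{-1}_\cE(C)[1]\in\cT^{\geq 0}$, that is, if and only if $H^{-1}_\cE(C)\in\cY$. We conclude by Proposition~\ref{prop:HRS}.
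\end{proof}

\begin{theorem}\label{thm:criterion}
For $n\geq 1$ the following conditions are equivalent:
\begin{enumerate}
\item the set $\ft_n(A)$ is finite;
\item $A$ has finitely many $(n+1)$-term silting complexes;
\item the heart of every $t$-structure in $\fh_{n-1}(A)$ is brick-finite.
\end{enumerate}
When they hold, $\ft_n(A)=\fh_n(A)$ and all the elements of this set are algebraic.
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:KY}.

(2)$\Rightarrow$(3). Suppose that (3) fails. Let $j\leq n-1$ be minimal such that the heart of some $\cE\in\fh_j(A)$ is not brick-finite. Since $\cD$ is algebraic, the minimality of $j$ and Lemma~\ref{lem:onestep} show inductively that $\cE$ is algebraic. By the same lemma, $\cE$ has infinitely many algebraic tilts. They lie in $\fh_{j+1}(A)\subseteq\ft_n(A)$, which contradicts (2).

(3)$\Rightarrow$(1). By Lemma~\ref{lem:onestep} and induction, for each $j\leq n$ the set $\fh_j(A)$ is finite and consists of algebraic $t$-structures. Let $\cT\in\ft_n(A)$. We claim that, for $0\leq i\leq n$, there is $\cD_i\in\fh_i(A)$ with
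\[\cD_i^{\geq 0}=\cD^{\geq -i}\cap\cT^{\geq 0}.\]
We can take $\cD_0=\cD$. If $i<n$ and $\cD_i$ has been found, then $\cD_i$ is algebraic, and Lemma~\ref{lem:basic} gives a tilt of $\cD_i$ with co-aisle
\[\cD_i^{\geq -1}\cap\cT^{\geq 0}=\cD^{\geq -i-1}\cap\cT^{\geq -1}\cap\cT^{\geq 0}=\cD^{\geq -i-1}\cap\cT^{\geq 0}.\]
This proves the claim. As $\cT^{\geq 0}\subseteq\cD^{\geq -n}$, we have $\cT=\cD_n\in\fh_n(A)$. This gives (1) and the last assertion.
\end{proof}

To disprove condition (3) we need a way of placing given objects in a tilted heart, and a way of producing bricks from them.

\begin{numero}\textbf{Tilting at an object.}\label{num:tilt}
Let $\cE$ be algebraic and $Q\in\cH_\cE$. The class
\[\cX_Q:=\{X\in\cH_\cE\mid\Hom(X,Q)=0\}\]
is closed under quotients and extensions. So it is a torsion class, and $Q$ is torsion-free. We call the corresponding $t$-structure the \emph{tilt of $\cE$ at $Q$}. Its heart contains $\cX_Q$ and $Q[1]$.
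\end{numero}

\begin{definition}
A \emph{Kronecker pair} in a heart $\cH$ is a pair $(X,V)$ of orthogonal bricks with $\dim\Ext^1_\cH(X,V)\geq 2$.
\end{definition}

The following lemma is a special case of Ringel's simplification \cite{Rin}. We include the short proof.

\begin{lemma}\label{lem:bricks}
Let $\cH$ be the heart of a $t$-structure on $\cC$.
\begin{enumerate}
\item Let $W,L_1,\dots,L_s$ be pairwise orthogonal bricks in $\cH$, and let
\[0\to L_1\oplus\dots\oplus L_s\to V\to W\to 0\]
be an extension whose components $e_t\in\Ext^1_\cH(W,L_t)$ are all non-zero. Then $V$ is a brick.
\item If $\cH$ contains a Kronecker pair, then it contains a family of pairwise orthogonal bricks indexed by $\bP^1(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $L=\bigoplus_tL_t$ and let $f\in\End(V)$. Since $\Hom(L,W)=0$, the map $f$ induces endomorphisms of $L$ and of $W$. They are given by scalars $\lambda_t$ on the $L_t$ and $\mu$ on $W$, and $\lambda_te_t=\mu e_t$ for each $t$. Hence $\lambda_t=\mu$ for all $t$. Then $f-\mu$ is induced by a morphism $W\to L$, so it is zero.

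(2) Let $(X,V)$ be a Kronecker pair. For $0\neq e\in\Ext^1_\cH(X,V)$, the middle term $E_e$ of the extension is a brick by (1). A morphism $f\colon E_e\to E_{e'}$ induces scalars $\lambda$ on $V$ and $\mu$ on $X$, with $\lambda e=\mu e'$. If $e$ and $e'$ are linearly independent, then $\lambda=\mu=0$. So $f$ is induced by a morphism $X\to V$, and $f=0$. It remains to choose one vector on each line of a two-dimensional subspace of $\Ext^1_\cH(X,V)$.
\end{proof}

\section{Gap two}

In this section $A=\Pi$ is the preprojective algebra of a Dynkin diagram $\Delta\neq A_1$, and
\[\Phi\colon D^b(\modu\Pi)\to D(\Mod\widetilde\Pi)\]
is the restriction of scalars. We put $\cD^{[-1,0]}=\cD^{\geq -1}\cap\cD^{\leq 0}$.

\begin{lemma}\label{lem:compare}
For $X,Y\in\cD^{[-1,0]}$, the map
\[\Phi^m\colon\Hom(X,Y[m])\to\Hom(\Phi X,\Phi Y[m])\]
is bijective for $m\leq 0$ and injective for $m=1$.
\end{lemma}
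\begin{proof}
Call a pair $(X,Y)$ \emph{$\ell$-good} if $\Phi^m$ is bijective for $m<\ell$ and injective for $m=\ell$. By the four lemmas, this property is stable under extensions in each variable.

We first show that a pair $(M,N)$ of modules is $2$-good. The $\Pi$-modules are the $\widetilde\Pi$-modules annihilated by $e_0$, and they form a full subcategory closed under extensions. Hence $\Phi^m$ is bijective for $m\leq 1$. Choose an exact sequence $0\to M'\to P\to M\to 0$ with $P\in\proj\Pi$. Then $\Ext^1_{\widetilde\Pi}(P,N)=\Ext^1_\Pi(P,N)=0$, so the last map in
\[\Ext^2_\Pi(M,N)\cong\Ext^1_\Pi(M',N)\cong\Ext^1_{\widetilde\Pi}(M',N)\to\Ext^2_{\widetilde\Pi}(M,N)\]
is injective. The composite is $\Phi^2$.

It follows that $(M[a],N[b])$ is $(2+a-b)$-good, and hence $1$-good for $a,b\in\{0,1\}$. Every $X\in\cD^{[-1,0]}$ is an extension of $H^0(X)$ by $H^{-1}(X)[1]$, so the lemma follows.
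\end{proof}

The proof of the next theorem extends to complexes the usual argument, based on Crawley-Boevey's formula \cite[Lemma~1]{CB}, that bricks over $\Pi$ have no self-extensions.

\begin{theorem}\label{thm:gaptwo}
The set $\ft_2(\Pi)$ is finite. In particular, $\Pi$ has finitely many three-term silting complexes.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show that the heart $\cH$ of any tilt of $\cD$ is brick-finite. Since $\modu\Pi$ is brick-finite, this tilt is algebraic by Lemma~\ref{lem:onestep}. Thus $\cH\simeq\modu B$ for a finite dimensional algebra $B$, and the classes of the simple objects of $\cH$ form a basis of $K_0(\cC)$.

Consider the bilinear form on $K_0(\cC)$ given by
\[\chi(X,Y)=\sum_m(-1)^m\dim\Hom(\Phi X,\Phi Y[m]).\]
By Theorem~\ref{thm:CY}, the number $\chi(S_a,S_b)$ is $2$ if $a=b$, it is $-1$ if $a\sim b$, and it is $0$ otherwise. So $(K_0(\cC),\chi)$ is the root lattice of $\Delta$, which is even and positive definite.

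Let $X$ be a brick in $\cH\subseteq\cD^{[-1,0]}$. By Lemma~\ref{lem:compare}, the space $\Hom(\Phi X,\Phi X[m])$ is zero for $m<0$ and one-dimensional for $m=0$. By Theorem~\ref{thm:CY}, it is zero for $m>2$ and one-dimensional for $m=2$. Therefore
\[\chi(X,X)=2-\dim\Hom(\Phi X,\Phi X[1]).\]
The class of $X$ is non-zero, so the left hand side is a positive even integer. We obtain $\chi(X,X)=2$ and $\Hom(\Phi X,\Phi X[1])=0$. The first equality leaves finitely many possibilities for the class of $X$, and hence for its dimension as a $B$-module. The second one gives $\Ext^1_B(X,X)=0$, by Lemma~\ref{lem:compare}.

A module without self-extensions has an open orbit in the variety of $B$-modules of its dimension (Voigt's lemma, see \cite{Gab}). A variety has only finitely many pairwise disjoint non-empty open subsets in any such family of orbits, since each of them is dense in some irreducible component. Hence $\cH$ is brick-finite.
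\end{proof}

\section{Gap three}

In this section $\Delta$ is of type $A_n$ with $n\geq 4$, of type $D_n$ with $n\geq 5$ odd, or of type $E_6$. Equivalently, $\nu$ is not the identity and $h\geq 5$.

Choose an end vertex $j$ of $\Delta$ such that $i:=\nu(j)\neq j$, and let $c$ be the only neighbour of $j$. Write the path from $i$ to $j$ as
\[i=v_0\sim v_1\sim\dots\sim v_r=c\sim j.\]
Then $r=n-2\geq 2$ in type $A_n$, $r=3$ in type $E_6$, and $r=1$ in type $D_n$. In all cases $i$ is not adjacent to $j$, and $\nu(c)=v_1\neq j$. Put $S:=S_j$. Proposition~\ref{prop:table} gives the following dimensions:
\begin{equation}\label{eq:dims}
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
\Ext^m(S,S)&1&0&1&0&0\\
\Ext^m(S_c,S)&0&1&0&0&\leq 1\\
\Ext^m(S_i,S)&0&0&0&1&0
\end{array}
\end{equation}

Let $\cD_1$ be the tilt of $\cD$ at $S$ (see \ref{num:tilt}). It is algebraic by Lemma~\ref{lem:onestep}, and its heart $\cH_1$ contains $S[1]$. Let $\cD_2\in\fh_2(\Pi)$ be the tilt of $\cD_1$ at $S[1]$. Its heart $\cH_2$ contains $S[2]$. Our goal is to find a Kronecker pair in $\cH_2$.

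We first construct an object of $\cH_2$ which replaces $S_c$. The construction follows the mutation of simple-minded collections in \cite{KY}. Let
\begin{equation}\label{eq:U}
0\to S\xrightarrow{\ \iota\ }U\xrightarrow{\ p\ }S_c\to 0
\end{equation}
be a non-split extension. We grade $U$ with its top in degree $0$ and its socle in degree $1$, so that $p$ has weight $0$ and $\iota$ has weight $-1$. Let $\theta$ be a generator of $\Ext^2(S,S)$; it has weight $2$.

\begin{lemma}\label{lem:U}
We have $\Hom(U,S)=\Ext^1(U,S)=0$. The space $\Ext^2(U,S)$ is spanned by a non-zero class $\eta$ of weight $3$, and $\theta\eta=0$ in $\Ext^4(U,S)$.
\end{lemma}
\begin{proof}
Consider the exact sequences
\[\Ext^m(S_c,S)\xrightarrow{p^*}\Ext^m(U,S)\xrightarrow{\iota^*}\Ext^m(S,S)\to\Ext^{m+1}(S_c,S).\]
For $m=0$ the last map is bijective, because \eqref{eq:U} does not split. Together with \eqref{eq:dims}, this gives the vanishing for $m=0,1$. For $m=2$ the map $\iota^*$ is bijective by \eqref{eq:dims}. It lowers weights by one, so the preimage $\eta$ of $\theta$ has weight $3$.

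For $m=4$ the map $p^*$ is surjective. Hence $\Ext^4(U,S)$ is concentrated in weight $h+1\geq 6$. The product $\theta\eta$ has weight $5$, so it vanishes.
\end{proof}

Define $W\in\cC$ by the distinguished triangle
\begin{equation}\label{eq:W}
S[1]\to W\to U\xrightarrow{\ \eta\ }S[2].
\end{equation}
Its non-zero cohomology modules are $H^0(W)=U$ and $H^{-1}(W)=S$. In particular $\Hom(W,M)=\Hom(U,M)$ for every module $M$.

\begin{lemma}\label{lem:W}
The objects $W$ and $S[2]$ are orthogonal bricks in $\cH_2$, and we have $\Ext^1_{\cH_2}(W,S[2])\neq 0$.
\end{lemma}
\begin{proof}
The triangle \eqref{eq:W} gives exact sequences
\begin{multline*}
\Ext^{m-2}(S,S)\xrightarrow{\eta^*}\Ext^m(U,S)\to\Hom(W,S[m])\\
\to\Ext^{m-1}(S,S)\xrightarrow{\eta^*}\Ext^{m+1}(U,S).
\end{multline*}
By Lemma~\ref{lem:U}, the map $\eta^*\colon\Hom(S,S)\to\Ext^2(U,S)$ is bijective, while $\eta^*$ is zero on $\Ext^2(S,S)$. As $\Hom(U,S)$, $\Ext^1(U,S)$ and $\Ext^1(S,S)$ vanish, we obtain
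\begin{equation}\label{eq:WS}
\Hom(W,S[m])=0\ \text{ for }m\leq 2,\qquad \Hom(W,S[3])\neq 0.
\end{equation}

Since $\Hom(U,S)=0$, the module $U$ belongs to $\cH_1$. Then $W\in\cH_1$ by \eqref{eq:W}, and $W\in\cH_2$ because $\Hom(W,S[1])=0$.

Applying $\Hom(W,-)$ to \eqref{eq:W} and \eqref{eq:U}, and using \eqref{eq:WS}, we get injections
\[\Hom(W,W)\hookrightarrow\Hom(W,U)\hookrightarrow\Hom(W,S_c)=\Hom(U,S_c)=k.\]
So $W$ is a brick. Finally, $\Hom(S[2],W)=0$ because $W\in\cD^{\geq -1}$. The remaining assertions are contained in \eqref{eq:WS}.
\end{proof}

\begin{lemma}\label{lem:far}
Let $M$ be a module with no composition factor isomorphic to $S$ or $S_c$. Then $M$ belongs to $\cH_2$ and is orthogonal to $W$ and to $S[2]$. Moreover, $\Ext^1_\Pi(S_c,M)$ embeds in $\Ext^1_{\cH_2}(W,M)$.
\end{lemma}
\begin{proof}
Since $c$ is the only neighbour of $j$, Proposition~\ref{prop:table} gives $\Ext^m(M,S)=0$ for $m=0,1,2$. These three vanishings show in turn that $M\in\cH_1$, that $M\in\cH_2$, and that $\Hom(M,S[2])=0$. Clearly $\Hom(S[2],M)=0$.

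The modules $M$ and $U$ have no common composition factor. Hence $\Hom(W,M)=\Hom(U,M)=0$, and the exact sequence
\[0=\Ext^1(M,S)\to\Hom(M,W)\to\Hom(M,U)=0\]
gives $\Hom(M,W)=0$. Finally, the maps
\[\Ext^1(S_c,M)\to\Ext^1(U,M)\to\Hom(W,M[1])\]
are injective, because $\Hom(S,M)=0$ and $\Hom(S[1],M)=0$.
\end{proof}

\begin{theorem}\label{thm:gapthree}
The heart $\cH_2$ contains a Kronecker pair. Consequently, $\Pi$ has infinitely many four-term silting complexes.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:W} and \ref{lem:far}, the objects $S_i$, $W$ and $S[2]$ are pairwise orthogonal bricks in $\cH_2$. By \eqref{eq:dims},
\[\Ext^1_{\cH_2}(S_i,S[2])=\Ext^3_\Pi(S_i,S)\neq 0.\]
We construct a brick $V$ such that $(S_i,V)$ is a Kronecker pair.

\emph{Types $A_n$ and $E_6$.} Here $r\geq 2$. Let $N$ be the representation of the quiver $v_1\to\dots\to v_{r-1}$ with $k$ at each vertex and the identity on each arrow. As a $\Pi$-module it is a brick orthogonal to $S_i$. The analogous representations of
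\[v_0\to v_1\to\dots\to v_{r-1}\qquad\text{and}\qquad v_1\to\dots\to v_{r-1}\leftarrow v_r\]
are non-split extensions of $S_i$ by $N$ and of $S_c$ by $N$. By Lemma~\ref{lem:far}, the objects $S_i$, $N$, $W$ and $S[2]$ are pairwise orthogonal bricks in $\cH_2$, and both $\Ext^1_{\cH_2}(S_i,N)$ and $\Ext^1_{\cH_2}(W,N)$ are non-zero. Using also Lemma~\ref{lem:W}, choose in $\cH_2$ an extension
\[0\to S[2]\oplus N\to V\to W\to 0\]
with both components non-zero. Then $V$ is a brick by Lemma~\ref{lem:bricks}(1), and it is orthogonal to $S_i$. Since $\Hom(S_i,W)=0$, the map
\[\Ext^1_{\cH_2}(S_i,S[2])\oplus\Ext^1_{\cH_2}(S_i,N)\to\Ext^1_{\cH_2}(S_i,V)\]
is injective. So its target has dimension at least two.

\emph{Type $D_n$.} Here $i\sim c$. Choose in $\cH_2$ a non-split extension
\[0\to S[2]\to V\to W\to 0.\]
Again $V$ is a brick orthogonal to $S_i$. Since $\Hom(S_i,W)=0$ and $\Ext^4(S_i,S)=0$, we have an exact sequence
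\[0\to\Ext^3(S_i,S)\to\Hom(S_i,V[1])\to\Hom(S_i,W[1])\to 0.\]
It remains to see that $\Hom(S_i,W[1])\neq 0$. By \eqref{eq:dims}, the map $p$ induces an isomorphism $\Ext^1(S_i,U)\cong\Ext^1(S_i,S_c)$. So $\Ext^1(S_i,U)$ contains a non-zero class $\xi$ of weight $1$. The product $\eta\xi\in\Ext^3(S_i,S)$ has weight $4$, whereas this space is concentrated in weight $h\geq 5$. Thus $\eta\xi=0$, and \eqref{eq:W} shows that $\xi$ lifts to a non-zero morphism $S_i\to W[1]$.

In both cases $\cH_2$ is not brick-finite, by Lemma~\ref{lem:bricks}(2). As $\cD_2\in\fh_2(\Pi)$, the last assertion follows from Theorem~\ref{thm:criterion} with $n=3$.
\end{proof}

\begin{remark}
The argument uses both hypotheses on $\Delta$. If $\nu$ is the identity, the periodicity class in $\Ext^3$ never joins two different simple modules. In type $A_2$ the vertices $i$ and $j$ are adjacent. In type $A_3=D_3$ we have $h=4$, which is exactly the value for which the weights do not force $\theta\eta$ and $\eta\xi$ to vanish.
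\end{remark}

\section{The symmetric case}

In Section 4 a class in $\Ext^3$ became a first extension after two tilts. We now construct a symmetric algebra for which two classes in $\Ext^2$ play the same role after one tilt.

\begin{numero}\textbf{The coefficient ring.}
Let
\[G=k[x,y,z]/(xy,\ x^2-z^2,\ y^2-z^2),\qquad \fm=(x,y,z).\]
In $G$ we have $xz^2=xy^2=0$, $yz^2=yx^2=0$ and $z^4=x^2y^2=0$. So $G$ is an artinian complete intersection of three quadrics. It has dimension $8$, and the spanning set
\[1,\ x,\ y,\ z,\ xz,\ yz,\ z^2,\ z^3\]
is a basis. Let $\lambda\colon G\to k$ be the coefficient of $z^3$. The form $(f,g)\mapsto\lambda(fg)$ is non-degenerate, since it pairs $1,x,y,z$ with $z^3,xz,yz,z^2$ respectively.

Put $G_d=G/\ann(z^d)$ for $d=0,1,2$. Then $G_0=G$, the ring $G_1$ has basis $1,x,y,z,z^2$, and $G_2$ has basis $1,z$. The ideal
\[J:=\Ker(G_1\to G_2)\]
has basis $x,y,z^2$. In $G_1$ we have $xz=yz=z^3=0$, so $\fm J=kz^2$ and
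\begin{equation}\label{eq:J}
\dim J/\fm J=2.
\end{equation}
\end{numero}

\begin{numero}\textbf{The algebra.}\label{num:A}
Let $\Lambda$ be the free $G$-module with basis $\eps_{ab}$, $1\leq a,b\leq 3$, with the $G$-bilinear product
\[\eps_{ab}\,\eps_{b'c}=\delta_{bb'}\,z^{(|a-b|+|b-c|-|a-c|)/2}\,\eps_{ac}.\]
This product is associative, because the matrices $z^{\max(0,a-b)}E_{ab}\in M_3(k[z])$ multiply by the same rule. Extend $\lambda$ to $\Lambda$ by $\lambda(f\eps_{ab})=\delta_{ab}\lambda(f)$. For $f,g\in G$ we have
\[\lambda(f\eps_{ab}\cdot g\eps_{ba})=\lambda(fgz^{|a-b|}),\]
and $\lambda(f\eps_{ab}\cdot g\eps_{a'b'})=0$ if $(a',b')\neq(b,a)$. So the associative bilinear form $(u,v)\mapsto\lambda(uv)$ on $\Lambda$ is symmetric. Its radical is therefore a two-sided ideal, and it equals $\bigoplus_{a,b}\ann(z^{|a-b|})\eps_{ab}$. The quotient
\[A=\bigoplus_{a,b}G_{|a-b|}\,\eps_{ab}\]
is a symmetric algebra of dimension $3\cdot 8+4\cdot 5+2\cdot 2=48$. It has three simple modules $S_1,S_2,S_3$, with projective covers $P_a=\eps_{aa}A$.
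\end{numero}

The first step of the next proof is the reduction by central elements of Eisele, Janssens and Raedschelders \cite{EJR}.

\begin{lemma}\label{lem:Afinite}
The category $\modu A$ is brick-finite.
\end{lemma}
\begin{proof}
The elements of $\fm$ are central and nilpotent in $A$. They act on every module by nilpotent endomorphisms, so they annihilate every brick. Hence all bricks are modules over $A/\fm A$. This algebra has basis $(\eps_{ab})$, and it is the path algebra of the quiver
\[1\rightleftarrows 2\rightleftarrows 3\]
modulo the four oriented cycles of length two. It is a string algebra. The only reduced walks of length two with middle vertex $1$ or $3$ are zero relations or their inverses. So every string has length at most two, and there are no bands. By \cite{BR}, the algebra $A/\fm A$ has finitely many indecomposable modules.
\end{proof}

\begin{lemma}\label{lem:Aext}
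We have $\Ext^1_A(S_1,S_3)=0$ and $\dim\Ext^2_A(S_1,S_3)\geq 2$.
\end{lemma}
\begin{proof}
Since $z\eps_{11}=\eps_{12}\eps_{21}$ and $\eps_{13}=\eps_{12}\eps_{23}$, the map
\[P_1\oplus P_1\oplus P_2\to\rad P_1,\qquad (f,g,u)\mapsto xf+yg+\eps_{12}u,\]
is surjective. Let $K$ be its kernel. There are no non-zero maps from $P_1$ or $P_2$ to $S_3$. Therefore
\[\Ext^1_A(S_1,S_3)=\Hom(\rad P_1,S_3)=0,\qquad \Ext^2_A(S_1,S_3)=\Hom(K,S_3).\]
The last space is dual to $K\eps_{33}/(\rad K)\eps_{33}$. As $\eps_{13}=\eps_{12}\eps_{23}$, we have
\[(\rad K)\eps_{33}=K\eps_{23}+\fm K\eps_{33}.\]
Taking coefficients with respect to the $\eps_{ab}$, we can write
\begin{align*}
K\eps_{22}&=\{(f,g,u)\in G_1\times G_1\times G_0\mid xf+yg+u=0\text{ in }G_1\},\\
K\eps_{33}&=\{(f,g,u)\in G_2\times G_2\times G_1\mid xf+yg+u=0\text{ in }G_2\}.
\end{align*}
Right multiplication by $\eps_{23}$ is the componentwise reduction $K\eps_{22}\to K\eps_{33}$. Define
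\[\psi\colon K\eps_{33}\to J/\fm J,\qquad \psi(f,g,u)=x\tilde f+y\tilde g+u+\fm J,\]
where $\tilde f,\tilde g\in G_1$ lift $f,g$. The element $x\tilde f+y\tilde g+u$ lies in $J$, and a change of lifts alters it by an element of $\fm J$. So $\psi$ is well defined and $G$-linear, and it vanishes on $\fm K\eps_{33}$. It vanishes on $K\eps_{23}$ by the description of $K\eps_{22}$. It is surjective because $(0,0,u)\in K\eps_{33}$ for every $u\in J$. We conclude by \eqref{eq:J}.
\end{proof}

\begin{theorem}\label{thm:symmetric}
The heart of the tilt of $\cD$ at $S_3$ contains a Kronecker pair. The algebra $A$ has finitely many two-term silting complexes and infinitely many three-term silting complexes.
\end{theorem}
\begin{proof}
By \ref{num:tilt}, this heart $\cH$ contains the bricks $S_1$ and $S_3[1]$. By Lemma~\ref{lem:Aext} they are orthogonal, and
\[\Ext^1_\cH(S_1,S_3[1])=\Ext^2_A(S_1,S_3)\]
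has dimension at least two. So $\cH$ is not brick-finite, by Lemma~\ref{lem:bricks}(2), whereas $\modu A$ is brick-finite by Lemma~\ref{lem:Afinite}. Apply Theorem~\ref{thm:criterion} with $n=1$ and with $n=2$.
\end{proof}

\section{Applications}

\subsection{Silting-discrete preprojective algebras}

\begin{theorem}\label{thm:classification}
Let $\Pi$ be the preprojective algebra of a simply laced Dynkin diagram $\Delta$. The following conditions are equivalent:
\begin{enumerate}
\item $\Pi$ is silting-discrete;
\item $\Pi$ has finitely many four-term silting complexes;
\item $\Delta$ is of type $A_1$, $A_2$, $A_3$, $D_{2n}$ with $n\geq 2$, $E_7$ or $E_8$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) holds by definition, and (2)$\Rightarrow$(3) is Theorem~\ref{thm:gapthree}.

The implication (3)$\Rightarrow$(1) collects known results. In type $A_1$ we have $\Pi=k$. In every Dynkin type, $\Pi$ has finitely many tilting complexes in each bounded range of degrees \cite{AM}. A weakly symmetric algebra with this property is silting-discrete \cite{AD}, which covers $D_{2n}$, $E_7$ and $E_8$. In type $A_2$, the algebra $\Pi$ is the path algebra of an oriented cycle of length two modulo all paths of length two. It is derived-discrete \cite{Vos}, and derived-discrete algebras are silting-discrete \cite{AH}. Type $A_3$ is the main result of \cite{A3}.
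\end{proof}

\begin{remark}
By Theorem~\ref{thm:gaptwo}, ``four-term'' cannot be replaced by ``three-term'' in condition (2). Thus, whenever silting-discreteness fails for $\Pi$, it fails first at gap three, whatever the rank of $\Delta$.
\end{remark}

\subsection{Derived equivalences of symmetric algebras}

\begin{theorem}\label{thm:derived}
The symmetric algebra $A$ of \textup{\ref{num:A}} is $\tau$-tilting finite but not silting-discrete. It has a two-term tilting complex whose endomorphism algebra is symmetric and $\tau$-tilting infinite. In particular, $\tau$-tilting finiteness is not a derived invariant of symmetric algebras.
\end{theorem}
\begin{proof}
The first assertion is contained in Theorem~\ref{thm:symmetric}. By Lemmas~\ref{lem:Afinite} and \ref{lem:onestep}, the tilt of $\cD$ at $S_3$ is algebraic. So it equals $\cT_M$ for a two-term silting complex $M$, and its heart is equivalent to $\modu\End(M)$. This heart is not brick-finite, by Theorem~\ref{thm:symmetric} and Lemma~\ref{lem:bricks}(2). Hence $\End(M)$ is $\tau$-tilting infinite.

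Every silting complex over a symmetric algebra is tilting \cite[Example~2.8]{AI}. By Rickard's theorems \cite{Ric1,Ric2}, the algebra $\End(M)$ is derived equivalent to $A$ and is symmetric.
\end{proof}

\subsection{Non-algebraic $t$-structures}
In both families of examples, the first gap at which there are infinitely many $t$-structures is also the first gap at which non-algebraic ones occur.

\begin{corollary}
Let $B$ be one of the preprojective algebras of Section~4 and $n=2$, or let $B$ be the algebra of \textup{\ref{num:A}} and $n=1$. Then $\ft_n(B)$ is finite and consists of algebraic $t$-structures, while $\ft_{n+1}(B)$ contains $2^{|k|}$ non-algebraic $t$-structures.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:criterion}, \ref{thm:gaptwo} and \ref{thm:symmetric}. By Theorems~\ref{thm:gapthree} and \ref{thm:symmetric} and Lemma~\ref{lem:bricks}(2), the heart $\cH$ of some $\cE\in\ft_n(B)$ contains pairwise orthogonal bricks $E_q$, $q\in\bP^1(k)$. Since $\cH$ is a length category, each subset $\Sigma\subseteq\bP^1(k)$ defines a torsion class
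\[\{X\in\cH\mid\Hom(X,E_q)=0\text{ for all }q\in\Sigma\}.\]
This class contains $E_q$ exactly when $q\notin\Sigma$. So $\cE$ has $2^{|k|}$ distinct tilts, and they lie in $\ft_{n+1}(B)$. At most $|k|$ of them are algebraic, because $K^b(\proj B)$ has at most $|k|$ isomorphism classes of objects.
\end{proof}

\end{document}
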